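\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\TT}{\mathbb{T}}

\title{Multipath Channels of Bounded Capacity\\ Without Regular Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koch and Lapidoth proved that a slowly decaying delay profile keeps the capacity of a non-coherent multipath channel bounded in the signal-to-noise ratio (SNR), provided that the fading is regular. We drop this proviso for Rayleigh fading whose Doppler spectrum $F$ has no arbitrarily narrow peaks. For polynomial profiles and bounded $F$, capacity is bounded if, and only if, the set $\{F\le\epsilon\}$ has measure $O(1/\log\log(1/\epsilon))$. For every summable profile that satisfies their decay condition, capacity is $O(\sqrt{\log\SNR})$. Geometric profiles with band-limited fading attain this order.
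\end{abstract}

\section{Introduction}
A fading process is called \emph{regular} if its past does not determine its present value. For channels with a single path, this property governs the high-SNR capacity. Regular fading allows only double-logarithmic growth \cite{LM}, whereas band-limited Gaussian fading allows logarithmic growth \cite{L05}.

For channels with infinitely many paths, Koch and Lapidoth \cite{KL07} showed that capacity is \emph{bounded} if the path gains are regular and their variances satisfy
\begin{equation}
\rho\triangleq\varliminf_{\ell\to\infty}\frac{\alpha_{\ell+1}}{\alpha_\ell}>0. \label{eq:KL}
\end{equation}
In \cite{KL10} they improved the constant and showed that capacity is unbounded if the variances decay faster than exponentially. See \cite{KLS,VKV} for related saturation results. The upper bounds of \cite{KL07,KL10} are infinite for non-regular fading, and hence for the usual band-limited Doppler models. For doubly selective channels without regularity, lower bounds are known when the spread is small \cite{DMB} or not much larger than one \cite{SS}.

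Here we ask how much regularity the theorem of \cite{KL07} needs, and how fast capacity can grow without it. For polynomial profiles we find the exact condition, which is far weaker than regularity. For geometric profiles we find the exact order of the worst-case growth.

\subsection{Channel Model}
The inputs $x_1,x_2,\ldots\in\mathbb{C}$ produce the outputs
\begin{equation}
Y_k=\sum_{\ell=0}^{k-1}H_k^{(\ell)}x_{k-\ell}+Z_k,\qquad k\ge1,
\end{equation}
where the $Z_k$ are IID $\mathcal{CN}(0,1)$. The path gains $\{H_k^{(\ell)}\}$, $\ell\ge0$, are stationary, circularly-symmetric Gaussian processes. They are independent of each other, of the noise, and of the input. With $\TT=\mathbb{R}/\mathbb{Z}$,
\[
\E\Big[H_k^{(\ell)}\overline{H_{k'}^{(\ell)}}\Big]=\alpha_\ell\int_\TT e^{2\pi\ii(k-k')\nu}F(\nu)\,d\nu,\qquad \sum_{\ell}\alpha_\ell=\int_\TT F=1 .
\]
Transmitter and receiver know only the \emph{profile} $\{\alpha_\ell\}$ and the \emph{Doppler spectrum} $F$. Rotating or reflecting $F$ does not change capacity.

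Let $w(t)$ denote the Lebesgue measure of $\{\nu:F(\nu)\le e^{-t}\}$. The entropy rate of the $\ell$-th path is $h_\ell=\log(\pi e\alpha_\ell)+\int\log F$. The regularity assumption of \cite{KL07} enters its proof in the form $\inf_\ell(h_\ell-\log\alpha_\ell)>-\infty$, so here it reads
\begin{equation}
\int_0^\infty w(t)\,dt<\infty. \label{eq:regular}
\end{equation}
We do not assume \eqref{eq:regular}. We assume instead that $F$ has no arbitrarily narrow peaks:
\begin{itemize}
\item[(A)] There are $\delta,\mu\in(0,1)$ such that, for every $0<s<\delta$, the set $\{F>s\}$ is a union of closed arcs of length $\mu$.
\end{itemize}
This holds for every continuous spectrum with finitely many monotone pieces, and for the flat and Clarke band-limited spectra.

\subsection{Channel Capacity}
As in \cite{KL07}, we study
\begin{equation}
C(\SNR)\triangleq\varliminf_{n\to\infty}\frac1n\sup I(X_1^n;Y_1^n),
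\end{equation}
the supremum being over input laws with $\sum_{k=1}^n\E|X_k|^2\le n\,\SNR$. Logarithms are natural. The constants implied by $O(\cdot)$ and $\asymp$ depend only on the profile and on $F$. Terms written $o(n)$ may also depend on the SNR, but not on the input law.

\subsection{Main Results}
We call a profile \emph{polynomial} if it is non-increasing and if, for some $0<\kappa<1$ and $\gamma>1$,
\begin{equation}
\alpha_{2\ell+1}\ge\kappa\alpha_\ell\quad(\ell\ge0)\qquad\text{and}\qquad\alpha_\ell=O(\ell^{-\gamma}). \label{eq:poly}
\end{equation}
An example is $\alpha_\ell\propto(\ell+1)^{-\gamma}$. Polynomial profiles satisfy \eqref{eq:KL}.

\begin{theorem}\label{thm:one}
Let the profile be polynomial, and let $F$ be bounded and satisfy (A). Then, for $\SNR\ge e$,
\begin{equation}
1+C(\SNR)\asymp1+W,\qquad W\triangleq\sup_{1\le t\le\log\SNR}w(t)\log t .
\end{equation}
In particular,
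\begin{equation}
\Big(\sup_{\SNR>0}C(\SNR)<\infty\Big)\iff\Big(\varlimsup_{t\to\infty}w(t)\log t<\infty\Big). \label{eq:criterion}
\end{equation}
\end{theorem}

Regularity forces $w(t)=o(1/t)$, whereas \eqref{eq:criterion} asks only for $w(t)=O(1/\log t)$. For example, take $|\nu|\le1/2$ and $p>0$. If $F\propto\exp(-|\nu|^{-p})$, then capacity is bounded for every $p$, while \cite{KL07} covers $p<1$. If $F\propto\exp(-\exp|\nu|^{-p})$, then it is bounded exactly when $p\le1$. If $F$ vanishes on an arc, then it is of order $\log\log\SNR$.

\begin{theorem}\label{thm:two}
Let $F$ satisfy (A).
\begin{itemize}
\item[i)] If $\alpha_\ell>0$ for all large $\ell$ and \eqref{eq:KL} holds, then
\begin{equation}
\varlimsup_{\SNR\to\infty}\frac{C(\SNR)}{\sqrt{\log\SNR}}\le2\sqrt{\frac{\log(1/\rho)}{\mu}}.
\end{equation}
\item[ii)] Let $\alpha_\ell\propto\exp(-a\ell^\theta)$ with $a>0$ and $0<\theta\le1$. If $F$ vanishes on an arc and is bounded away from zero on an adjacent arc, then for large SNR
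\begin{equation}
C(\SNR)\asymp(\log\SNR)^{\theta/(1+\theta)}.
\end{equation}
\end{itemize}
\end{theorem}

Thus, under (A) and \eqref{eq:KL}, the pre-log is always zero, and the case $\theta=1$ shows that the square root in Part~i) cannot be improved.

Both theorems concern Gaussian gains with a common spectrum, whereas \cite{KL07} allows any regular law. Section~\ref{sec:more} shows that (A) cannot be removed from Theorem~\ref{thm:one} and that \eqref{eq:criterion} fails for geometric profiles. For those, the exact condition for boundedness remains open.

\section{Preliminaries}
For integrable $g\ge0$, let $R_g$ be the Toeplitz matrix with entries $\int e^{2\pi\ii(k-k')\nu}g(\nu)\,d\nu$. Let $\circ$ denote the entrywise product, and let $M_\nu=\diag(e^{2\pi\ii k\nu})$. For $Q\succeq0$,
\begin{equation}
R_g\circ Q=\int_\TT g(\nu)M_\nu QM_\nu^*\,d\nu . \label{eq:schur}
\end{equation}
This matrix increases with $g$ and with $Q$, and $R_1\circ Q$ is the diagonal part of $Q$.

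Set $x_k=0$ outside $\{1,\ldots,n\}$, and define for all integers $k,k'$
\[
P(k,k')\triangleq\mathbf 1\{k=k'\}+\sum_{\ell\ge0}\alpha_\ell x_{k-\ell}\overline{x_{k'-\ell}} .
\]
A subscript $B$ denotes the principal submatrix indexed by $B$; the default is $B=\{1,\ldots,n\}$. Given the input, $Y_1^n$ is Gaussian with covariance $R_F\circ P$, so
\begin{equation}
h(Y_1^n|X_1^n)=\E\log\det(\pi e\,R_F\circ P). \label{eq:hYX}
\end{equation}
Finally, let $f\triangleq\min\{F,\delta\}$ and $f^u(\nu)\triangleq\sup_{|s|\le u/2}f(\nu+s)$.

The first lemma shows that widening the spectrum is cheap, whatever the input. It derives concavity from submodularity, in the manner of the entropy inequalities of \cite{KV}.

\begin{lemma}\label{lem:widen}
Assume (A). Let $D\succ0$ be diagonal, let $Q\succeq0$, and put $\Psi(g)=\log\det(D+R_g\circ Q)$. Then, for $u>0$,
\[
\Psi(f^u)-\Psi(f)\le\frac u\mu\big(\Psi(f)-\Psi(0)\big).
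\]
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:schur}, $\Psi$ is monotone and invariant under rotations of $g$. It also satisfies $\Psi(g\vee g')+\Psi(g\wedge g')\le\Psi(g)+\Psi(g')$, because for $A'\succeq0$ the difference $\log\det(A+A')-\log\det A$ decreases in $A\succ0$.

Let $f_-(\nu)=\inf_{|s|\le\mu/2}f(\nu+s)$. For a closed interval $I$ of length $v>0$, put $f_I(\nu)=\sup_{s\in I}f_-(\nu+s)$. The number $\psi(v)=\Psi(f_I)$ depends only on $v$. By (A), $f=f_{[-\mu/2,\mu/2]}$, so $\psi(\mu)=\Psi(f)$ and $\psi(\mu+u)=\Psi(f^u)$.

For overlapping intervals, $f_I\vee f_{I'}=f_{I\cup I'}$ and $f_I\wedge f_{I'}\ge f_{I\cap I'}$. Hence $\psi(v+v')+\psi(v-v')\le2\psi(v)$ for $0<v'<v$. Being monotone, $\psi$ is therefore concave. The claim follows since $\psi\ge\Psi(0)$.
\end{IEEEproof}

The second lemma is a form of the majorization theorem for Schur products \cite{BS}.

\begin{lemma}\label{lem:count}
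Let $Q\succeq0$ be $n\times n$ with unit diagonal, let $g$ dominate a rotated or reflected copy of $f$, and let $e^{-s}<\delta$. Then at most $2n(w(s)+e^{-s})$ eigenvalues of $R_g\circ Q$ lie in $[0,e^{-2s}]$.
\end{lemma}
\begin{IEEEproof}
For an orthonormal eigenbasis $\{y_j\}$, the eigenvalues are $\int gq_j$, where $q_j(\nu)=y_j^*M_\nu QM_\nu^*y_j\ge0$. We have $\int q_j=1$ and $\sum_jq_j(\nu)=n$. The function $\chi(y)=2/(1+e^{2s}y)$ is convex and is at least $1$ on $[0,e^{-2s}]$. By Jensen's inequality, the number in question is at most $n\int\chi(g)\le2n(w(s)+e^{-s})$.
\end{IEEEproof}

All our lower bounds follow from the third lemma, which does not use (A). Exponentially shaped transmit and receive filters concentrate the effective Doppler spectrum on a short arc. The resulting channel is then treated by the standard methods for imperfect channel knowledge \cite{Med,DMB}.

\begin{lemma}\label{lem:lower}
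Let $\nu_0\in\TT$, $0<b\le1/2$, and $\Lambda\ge0$. Let $\phi(s)=F(\nu_0+s)e^{-\Lambda s}/\zeta$, where $\zeta>0$ is such that $\int_{-b}^b\phi=1$. Suppose that $\varepsilon>0$, the integer $L\ge1$, and $0<\eta\le1/16$ satisfy
\begin{equation}
\varepsilon L\le\frac b{40},\qquad\int_{\varepsilon<|s|<b}\phi\le\eta,\qquad\sum_{\ell\ge L}\alpha_\ell\le\eta,\qquad\frac{e^{\Lambda b}}{\zeta\,\SNR}\le\eta. \label{eq:conditions}
\end{equation}
Then $C(\SNR)\ge(b/10)\log(1/\eta)$.
\end{lemma}
\begin{IEEEproof}
For $0<\nu<b$ put
\[
g_1(\nu)=\SNR\,e^{\Lambda(\nu-b)},\qquad g_2(\nu_0+\nu)=e^{-\Lambda(\nu-b)}/(\zeta\,\SNR),
\]
and let both functions vanish elsewhere. Then $g_2(\nu_0+\nu)F(\nu_0+\nu-\nu')g_1(\nu')=\phi(\nu-\nu')$ for $\nu,\nu'\in(0,b)$. Let $J=[\nu_0-\varepsilon,\nu_0+\varepsilon]$ and $\check F(\nu)=F(-\nu)$. It follows that
\begin{equation}
\begin{gathered}
g_1\le\SNR,\qquad g_2\le\eta,\qquad g_2\cdot(F*g_1)\le1,\qquad g_1\cdot(\check F*g_2)\le1,\\
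g_2\cdot\big((F\mathbf 1_{J^c})*g_1\big)\le\eta,\qquad(1-\eta)^2\int g_2\cdot\big((F\mathbf 1_J)*g_1\big)>0.8\,b,
\end{gathered}\label{eq:filters}
\end{equation}
where the last inequality holds because $(1-\eta)^3(b-\varepsilon)>0.8\,b$.

Approximate $g_1,g_2$ from below by continuous functions, approximate these uniformly by nonnegative trigonometric polynomials, and scale down slightly. This preserves \eqref{eq:filters}. By the Fej\'er--Riesz theorem \cite{GS}, we may thus assume that $g_1,g_2$ are the power responses of causal filters of finite length. We pass IID $\mathcal{CN}(0,1)$ symbols $U=U_1^n$ through the first filter to form the input. We pass $Y_1^n$ through the second and discard the initial transient.

Write each $H^{(\ell)}$, $\ell<L$, as a sum of two independent Gaussian processes, the first of which, $\hat H^{(\ell)}$, has spectrum $(1-\eta)\alpha_\ell F\mathbf 1_J$. By the chain rule,
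\begin{equation}
I(X_1^n;Y_1^n)\ge I(U;Y_1^n|\hat H)-I(\hat H;Y_1^n|U). \label{eq:twoterms}
\end{equation}
The filtered output is $GU+Z'$, where $G$ is a banded, circularly-symmetric Gaussian matrix that is linear in $\hat H$. Given $\hat H$, the vector $Z'$ is uncorrelated with $U$. The spectra of the remaining fading sum to at most $F\mathbf 1_{J^c}+2\eta F$. The matrices $\E[GG^*]$, $\E[G^*G]$, and $\E[Z'Z'^*|\hat H]$ are dominated by Toeplitz matrices whose symbols are bounded in \eqref{eq:filters}. This gives
\[
\E[GG^*]\preceq I,\quad\E[G^*G]\preceq I,\quad\E[Z'Z'^*|\hat H]\preceq4\eta I .
\]
The last inequality in \eqref{eq:filters} gives $\E\tr G^*G\ge0.8\,bn-o(n)$. By Wick's formula,
\[
\E\tr\big[(G^*G)^2\big]=\tr\big[(\E\,G^*G)^2\big]+\tr\big[(\E\,GG^*)^2\big]\le2\,\E\tr G^*G .
\]
We now estimate $U$ linearly and use $\log(1+y/(4\eta))\ge(y-y^2/4)\log(1+1/(4\eta))$ for $y\ge0$:
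\[
I(U;Y_1^n|\hat H)\ge\E\log\det\Big(I+\frac{G^*G}{4\eta}\Big)\ge\frac12\,\E[\tr G^*G]\log\frac1{4\eta}\ge\frac{bn}5\log\frac1\eta-o(n).
\]

To bound the last term in \eqref{eq:twoterms}, add to each $H^{(\ell)}$, $\ell<L$, independent white Gaussian noise of variance $\vartheta\alpha_\ell$. This does not decrease $h(Y_1^n|U)$, and it increases $h(Y_1^n|U,\hat H)$ by at most $n\vartheta\,\SNR$. Data processing then yields
\[
I(\hat H;Y_1^n|U)\le n\vartheta\,\SNR+L\log\frac{\det R_{F+\vartheta}}{\det R_{F-(1-\eta)F\mathbf 1_J+\vartheta}}\le n\vartheta\,\SNR+2n\varepsilon L\log\frac1\eta+o(n).
\]
The last step uses Szeg\H{o}'s theorem \cite{GS}: $n^{-1}\log\det R_g\to\int\log g$ for integrable $g$ bounded away from zero. Since $2\varepsilon L\le b/20$, letting $n\to\infty$ and then $\vartheta\downarrow0$ proves the lemma.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:one}}
We first prove the upper bound. The idea is that a deep notch of $F$ survives in the output only while the input is narrowband, and a narrowband input has few degrees of freedom.

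We shall construct a discrete function $V$ of the input. It determines a partition of $\{1,\ldots,n\}$ into intervals $B$, together with matrices $\hat K_B\succeq(R_f\circ P)_B$. Since $f\le F\le O(1)f$, the entropy-maximizing property of the Gaussian law and \eqref{eq:hYX} give
\begin{align}
I(X_1^n;Y_1^n)&\le H(V)+h(Y_1^n|V)-h(Y_1^n|X_1^n)\nonumber\\
&\le H(V)+\E\Big[\sum_B\log\det\hat K_B-\log\det(R_f\circ P)\Big]+O(n). \label{eq:goal}
\end{align}

Let $S_k=P(k,k)$ and $S=\diag(S_k)$. As its first component, $V$ contains the numbers $\sigma_k=\exp\lceil\log S_k\rceil$. Since $S_{k+1}\ge\kappa S_k$, the integers $\log\sigma_{k+1}-\log\sigma_k+\lceil\log(1/\kappa)\rceil$, $0\le k<n$, are nonnegative. Their sum has mean $O(n)+o(n)$, so their joint entropy is $O(n)+o(n)$.

\subsection{The Partition}
Let $t_0$ be a sufficiently large power of two, depending only on the profile and on $F$. Let $t_1$ be the least power of two that is at least $\max\{t_0,\log\SNR\}$. The \emph{levels} are the powers of two $t\in[t_0,t_1]$. At level $t$ we write
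\[
m=t^6,\qquad N=t^9,\qquad u=t^{-2},
\]
and the \emph{blocks} are the intervals $(jN,(j+1)N]\subset(0,n]$. Since capacity is a limit inferior, we may assume that $t_1^9$ divides $n$.

The probability density proportional to $\cos^{2m-2}(\pi\nu)$ has mass at most $e^{-4t}$ outside $[-u/4,u/4]$. Convolving it with $f^{u/2}$ and adding $2e^{-4t}$ gives a trigonometric polynomial $F_t$ of degree less than $m$ with
\[
f+e^{-4t}\le F_t\le f^u+3e^{-4t}\le2 .
\]
The matrix $K_t\triangleq R_{F_t}\circ P$ thus has bandwidth less than $m$, dominates $R_f\circ P$, and satisfies
\begin{equation}
e^{-4t}S\preceq K_t\preceq2S. \label{eq:sandwich}
\end{equation}
If an interval $B$ is a union of level-$t$ blocks $B'$, then
\begin{align}
\sum_{B'}\log\det(K_t)_{B'}&\le\log\det(K_t)_B+\frac{|B|}N\,m(4t+\log2)\nonumber\\
&\le\log\det(3e^{-4t}S+R_f\circ P)_B+O(|B|/t). \label{eq:cut}
\end{align}
The first inequality holds because each cut replaces a Schur complement by the corresponding principal submatrix. The two differ in rank at most $m$ and, by \eqref{eq:sandwich}, by a factor of at most $2e^{4t}$. The second inequality follows from Lemma~\ref{lem:widen} with $D=3e^{-4t}S_B$, for which $\Psi(f)-\Psi(0)\le4t|B|$.

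We start from the blocks of level $t_1$. Note that $R_f\circ P\succeq(\int f)I$ and $e^{-4t_1}\E\tr S=O(n)$. By \eqref{eq:cut}, the expected sum of $\log\det(K_{t_1})_B$ over these blocks is at most $\E\log\det(R_f\circ P)+O(n)$.

We then repeatedly split a block $B$ of level $t>t_0$ into blocks of level $t/2$ whenever
\begin{equation}
(K_t)_B\succeq e^{-t}S_B. \label{eq:split}
\end{equation}
In that case $(3e^{-2t}S+R_f\circ P)_B\preceq(1+3e^{-t})(K_t)_B$. By \eqref{eq:cut} at level $t/2$, the split increases the sum of the log-determinants by $O(|B|/t)$ at most. Since $\sum_t1/t\le1$, the final blocks $B$, of levels $t(B)$, satisfy
\begin{equation}
\E\sum_B\log\det(K_{t(B)})_B\le\E\log\det(R_f\circ P)+O(n). \label{eq:partition}
\end{equation}
We include the partition in $V$, which takes at most $n\log2$ nats.

It remains to choose $\hat K_B\succeq(K_t)_B$ for each final block. The \emph{cost} of the block is $\log\det\hat K_B-\log\det(K_t)_B$ plus the number of nats added to $V$ to describe $\hat K_B$. The crude choice $\hat K_B=2\diag(\sigma_k)_{k\in B}$ costs $O(Nt)$. We use it at level $t_0$, for a total of $O(n)$.

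\subsection{Unsteady Blocks}
Fix a level $t>t_0$. Iterating \eqref{eq:poly} shows that $\alpha_{\ell+j}\ge\kappa(1+j)^{-\log_2(1/\kappa)}\alpha_\ell$. Hence the numbers $\beta_\ell=\sum_{j\le\ell}\alpha_je^{-(\ell-j)/N^2}$ satisfy
\begin{equation}
\alpha_\ell\le\beta_\ell\le1,\qquad\beta_{\ell+1}\ge e^{-1/N^2}\beta_\ell,\qquad\beta_\ell\le N^{O(1)}\alpha_{\ell+2N}. \label{eq:beta}
\end{equation}
Define the windows $\xi_i=(x_{i-m+1},\ldots,x_i)^{\mathsf T}$ and the $m\times m$ matrices
\[
\Sigma_i=I+\sum_\ell\alpha_\ell\xi_{i-\ell}\xi_{i-\ell}^*=P_{(i-m,i]},\qquad\bar\Sigma_i=I+\sum_\ell\beta_\ell\xi_{i-\ell}\xi_{i-\ell}^* .
\]
By \eqref{eq:beta}, the matrices $e^{i/N^2}\bar\Sigma_i$ increase with $i$. Their log-determinants $\omega_i$ satisfy $\omega_0=0$ and
\[
\omega_{n+N}\le m(n+N)/N^2+m\log(1+\|x\|^2).
\]
Call the block $(k,k+N]$ \emph{steady} if $\omega_{k+2N}-\omega_k\le1$. At most $2\omega_{n+N}$ blocks of level $t$ are unsteady, and for these we make the crude choice. Their expected total cost is $O(nmt/N)+o(n)=O(n/t^2)+o(n)$, which sums over the levels to $O(n)+o(n)$. Marking the unsteady final blocks takes $O(n)$ nats.

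\subsection{Steady Blocks}
Consider a steady final block of level $t>t_0$. Shift time so that $B=(0,N]$, and write $K=(K_t)_B$ and $\sigma=\sigma_1$.

\emph{A Toeplitz approximation.} Let $\Theta=I+\sum_\ell\alpha_{\ell+2N}\xi_{-\ell}\xi_{-\ell}^*$. Steadiness implies $\bar\Sigma_i\preceq e\bar\Sigma_0$ for $1\le i\le2N$. With \eqref{eq:beta} and the monotonicity of the profile, we obtain
\begin{equation}
\Theta\preceq\Sigma_i\preceq N^{O(1)}\Theta,\qquad1\le i\le2N. \label{eq:theta}
\end{equation}
By the Fej\'er--Riesz theorem, $F_t(\nu)=|\sum_{-m<j\le0}g_je^{-2\pi\ii j\nu}|^2$ for some coefficients $g_j$. Let $E_i$ be the $N\times m$ matrix with entries $g_j\mathbf 1\{k=i+j\}$, where $k\in B$ and $-m<j\le0$. Then $K=\sum_{i=1}^{2N}E_i\Sigma_iE_i^*$. The matrix $A=\sum_{i=1}^{2N}E_i\Theta E_i^*$ is Toeplitz with symbol
\[
s(\nu)=v_\nu^*\Theta v_\nu,\qquad v_\nu=\big(\overline{g_j}\,e^{2\pi\ii j\nu}\big)_{-m<j\le0}.
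\]
By \eqref{eq:theta}, $A\preceq K\preceq N^{O(1)}A$. Comparing diagonals shows that $\int s$, $\sigma$, and all $S_k$ with $k\in B$ are within a factor $N^{O(1)}$ of each other.

Rounding the coefficients of $s$, we can therefore describe with $O(mt)$ nats a trigonometric polynomial $\hat s$ with $s\le\hat s\le s+e^{-5t}\sigma$. Put $\hat A=R_{\hat s}$. By \eqref{eq:sandwich}, $A\preceq\hat A\preceq2K$.

\emph{The input is narrowband.} The block was not split, so \eqref{eq:split} fails. Hence $\min s\le\lambda_{\min}(K)\le N^{O(1)}e^{-t}\sigma$. Let $\nu_*$ be a minimizer of $\hat s$. For $-2N<i\le2N$ we have $\xi_i\xi_i^*\preceq N^{O(1)}\Theta$, by the definition of $\Theta$ if $i\le0$ and by \eqref{eq:theta} otherwise. Consequently,
\begin{equation}
|v_{\nu_*}^*\xi_i|^2\le N^{O(1)}e^{-t}\sigma,\qquad-2N<i\le2N. \label{eq:narrow}
\end{equation}
Let $z\in\mathbb{C}^{4N+m-1}$ collect the inputs in these windows, and let $\Omega$ be the matrix that maps $z$ to $(v_{\nu_*}^*\xi_i)_{-2N<i\le2N}$. Then $\Omega\Omega^*$ is Toeplitz with symbol $F_t(\nu_*-\nu)$. Let $\mathcal U$ be the span of the eigenvectors of $\Omega^*\Omega$ with eigenvalues above $e^{-t/2}$. By Lemma~\ref{lem:count} with the all-ones matrix $Q$, its codimension $d$ satisfies
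\begin{equation}
d\le m+8N\big(w(t/4)+e^{-t/4}\big). \label{eq:codim}
\end{equation}

\emph{Describing the input.} The recent inputs contribute to $K$ the matrix
\[
\Phi(z)=\sum_{i=1}^{2N}\sum_{\ell<2N}\alpha_\ell E_i\xi_{i-\ell}\xi_{i-\ell}^*E_i^* .
\]
For $\ell\ge2N$, the coefficient of $\xi_{i-\ell}\xi_{i-\ell}^*$ in $\Theta$ is $\alpha_{2N+\ell-i}\ge\kappa\alpha_\ell$. Therefore
\begin{equation}
\Phi(z)\preceq K\preceq\Phi(z)+\hat A/\kappa. \label{eq:near}
\end{equation}
Since $\Phi(z)$ is the Gram matrix of a matrix that is linear in $z$,
\[
\|z\|_*^2\triangleq\tr\big(\hat A^{-1}\Phi(z)\big)+e^t\sigma^{-1}\|\Omega z\|^2
\]
is a positive semidefinite Hermitian form. It is definite on $\mathcal U$, and it is determined by what $V$ already contains. By \eqref{eq:narrow} and \eqref{eq:near}, the actual input satisfies $\|z\|_*^2\le\lambda$, where $\lambda$ is a fixed power of $N$.

Write $z=z'+z''$, where $z''\in\mathcal U$ and $z'$ is orthogonal to $\mathcal U$ with respect to this form. Then $\|z'\|_*^2,\|z''\|_*^2\le\lambda$. Since $z'$ lies in a known subspace of dimension $d$, we can describe with $O(d\log N)$ nats a vector $\hat z$ with $\|z'-\hat z\|_*\le1$. This implies $\Phi(z'-\hat z)\preceq\hat A$.

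We do not describe $z''$. It satisfies $\|z''\|^2\le e^{t/2}\|\Omega z''\|^2\le\lambda e^{-t/2}\sigma$, so $\tr\Phi(z'')\le\tau\triangleq e^{-t/3}\sigma$. The matrix
\[
\Delta=2\big((\lambda\hat A)^{-1}+\tau^{-1}I\big)^{-1}
\]
thus satisfies $\tr(\Delta^{-1}\Phi(z''))\le1$, whence $\Phi(z'')\preceq\Delta$. We choose
\[
\hat K_B=3\Phi(\hat z)+(3+1/\kappa)\hat A+3\Delta .
\]
Apply the inequality $\Phi(z_1+z_2+z_3)\preceq3\sum_j\Phi(z_j)$ once to $z$ and once to $\hat z$. With \eqref{eq:near}, this gives
\[
K\preceq\hat K_B\preceq O(1)(K+\Delta).
\]

\emph{The cost.} Since $\hat A\preceq2K$, we have $\Delta\preceq2((2\lambda K)^{-1}+\tau^{-1}I)^{-1}$. So each eigenvalue of $K$ contributes to the resulting bound on $\log\det(K+\Delta)-\log\det K$ at most $\log3$ if it exceeds $\tau$, and at most $\log(1+4\lambda)$ otherwise. Because $\tau I\preceq e^{-t/4}S_B$, Lemma~\ref{lem:count}, applied to $S_B^{-1/2}KS_B^{-1/2}$, shows that at most $2N(w(t/8)+e^{-t/8})$ eigenvalues are of the second kind. Together with \eqref{eq:codim}, the cost of the block is
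\[
O\big(N+Nw(t/8)\log t\big)=O\big(N(1+W)\big),
\]
where we used $8\le t<2\log\SNR$. Adding all costs to \eqref{eq:partition}, we obtain from \eqref{eq:goal} that $C(\SNR)=O(1+W)$.

\subsection{The Lower Bound}
It suffices to show that $w(t)\log t=O(1+C(\SNR))$ for all sufficiently large $t\le\log\SNR$. By (A), the set $\{F\le e^{-t}\}$ consists of at most $1/\mu$ arcs. It therefore contains an open arc of length $4b\triangleq\mu w(t)$, which we may center at $0$. If $b\le80t^{-1/8}$, then $w(t)\log t=O(1)$. So assume that $b>80t^{-1/8}$.

Consider the probability densities on $[0,1]$ that are proportional to $F(\nu)e^{-\Lambda\nu}$. Their normalizing constants are at least $e^{-\Lambda}$. The mean lies in $[0,1]$, and its derivative in $\Lambda$ is minus the variance. Hence, for some $\Lambda\in[0,t/4]$, the variance is at most $4/t$. Let $\nu_0$ be the corresponding mean, and let $\varepsilon=t^{-1/4}$.

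By Chebyshev's inequality, the mass outside $[\nu_0-\varepsilon,\nu_0+\varepsilon]$ is at most $4t^{-1/2}$. The mass outside $[2b,1-2b]$ is at most $e^{-3t/4}$. These two intervals must therefore meet, so $[\nu_0-b,\nu_0+b]\subset[0,1]$.

We now apply Lemma~\ref{lem:lower} with $L=\lceil t^{1/8}\rceil$. We have $\varepsilon L\le b/40$ and $\zeta\ge e^{-\Lambda}/2$. The other three quantities in \eqref{eq:conditions} are at most $8t^{-1/2}$, $O(L^{1-\gamma})$, and $2e^{-t/2}$. We may thus take $\eta=t^{-c}$ with $c=\min\{1/4,(\gamma-1)/16\}$, which yields
\[
C(\SNR)\ge\frac{c\mu}{40}\,w(t)\log t .
\]
This completes the proof of Theorem~\ref{thm:one}.

\section{Proof of Theorem~\ref{thm:two}}
As in \cite{LM,KL07}, we bound the output entropy by means of an auxiliary density. The density in \cite{KL07} predicts the magnitude of an output from one earlier output. Ours is the law of an autoregression whose coefficients are themselves band-limited Gaussian processes. It is evaluated by a computation of Kac--Rice type.

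Let $T$ be the $n\times n$ delay matrix: $(Ty)_k=y_{k-1}$, with $y_0=0$.

\begin{lemma}\label{lem:AR}
Let $c>0$, let $N$ be a positive integer, and put $g=N\mathbf 1_{[0,1/N]}$ and
\[
\Gamma(y)=I+\sum_{j=0}^{n-1}e^{-cj}R_g\circ\big(T^jyy^*T^{*j}\big).
\]
Then every random vector $Y\in\mathbb{C}^n$ with a density and a finite second moment satisfies
\[
h(Y)\le\E\log\det\big(\pi e\,\Gamma(Y)\big)+cNn+N\,\E\log(1+\|Y\|^2).
\]
\end{lemma}
\begin{IEEEproof}
Let $a^{(j)}\sim\mathcal{CN}(0,e^{-cj}R_g)$, $0\le j<n$, and $Z\sim\mathcal{CN}(0,I)$ be independent. The matrix $A=\sum_j\diag(a^{(j)})T^j$ is lower triangular with diagonal $a^{(0)}$. So $A^{-1}Z$ has the density
\[
q(y)=\pi^{-n}\,\E\Big[e^{-\|Ay\|^2}\prod_k|a_k^{(0)}|^2\Big].
\]
Fix $y$ and write $\Gamma=\Gamma(y)$. The vector $Ay$ is Gaussian with covariance $\Gamma-I$, so $\E e^{-\|Ay\|^2}=1/\det\Gamma$. Weighting the law of $A$ by $e^{-\|Ay\|^2}$ yields its conditional law given $Ay+Z=0$. Under this law $a_k^{(0)}$ is a centered Gaussian of some variance $v_k$, and the mean of $\log|a_k^{(0)}|^2$ exceeds $\log v_k-1$. By Jensen's inequality,
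\begin{equation}
q(y)\ge\frac{\prod_kv_k}{\det(\pi e\,\Gamma)}. \label{eq:q}
\end{equation}
Now $\log(1/v_k)=I(a_k^{(0)};Ay+Z)$. Moreover, the entries of $a^{(0)}$ in any one residue class modulo $N$ are independent. Hence
\[
\sum_k\log\frac1{v_k}\le N\,I(a^{(0)};Ay+Z)=N\log\frac{\det\Gamma}{\det\big(I+e^{-c}T(\Gamma-I)T^*\big)} .
\]
Let $\Gamma'$ be the leading principal submatrix of $\Gamma$ of order $n-1$. The denominator is at least $e^{-cn}\det\Gamma'$. The numerator is at most $\Gamma_{nn}\det\Gamma'\le(1+\|y\|^2)\det\Gamma'$. The lemma now follows from \eqref{eq:q} and $h(Y)\le-\E\log q(Y)$.
\end{IEEEproof}

\subsection{The Upper Bounds}
Suppose first that, for some $c_0,c_1\ge0$,
\begin{equation}
\alpha_{\ell+j}\ge e^{-c_0-c_1j}\alpha_\ell,\qquad\ell,j\ge0. \label{eq:delay}
\end{equation}
Then $T^jPT^{*j}\preceq e^{c_0+c_1j}P$. We use Lemma~\ref{lem:AR} with $c=c_1+1/N$. Since $R_g\circ R_F=R_{F*g}$ and $\sum_je^{-j/N}\le N+1$,
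\[
\E\big[\Gamma(Y_1^n)\,\big|\,X_1^n\big]\preceq(N+2)e^{c_0}\big(I+R_{F*g}\circ(P-I)\big).
\]
The function $F*g$ is at most $N$, and it is at most the supremum of $F$ over the arc being averaged. It is therefore dominated by a rotation of $(N/\delta)f^{1/N}$. Jensen's inequality and Lemma~\ref{lem:widen}, with $D=I$ and $Q=P-I$, give
\[
\E\log\det\Gamma(Y_1^n)\le nc_0+n\log\frac{N(N+2)}\delta+\Big(1+\frac1{\mu N}\Big)\E\log\det(R_F\circ P).
\]
Subtracting \eqref{eq:hYX} from the bound of Lemma~\ref{lem:AR}, and using $\E\log\det(R_F\circ P)\le n\log(1+\SNR)$, we obtain for every $N$
\begin{equation}
C(\SNR)\le c_0+c_1N+\frac{\log(1+\SNR)}{\mu N}+2\log N+O(1). \label{eq:master}
\end{equation}

Write $M=\log\SNR$. For Part~ii), note that $(\ell+j)^\theta-\ell^\theta\le j^\theta\le N^\theta+jN^{\theta-1}$. So \eqref{eq:delay} holds with $c_0=aN^\theta$ and $c_1=aN^{\theta-1}$. The choice $N=\lceil M^{1/(1+\theta)}\rceil$ gives the upper bound.

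For Part~i), fix $0<\rho'<\rho$; summability implies $\rho\le1$. Choose $\ell_0$ such that $\alpha_{\ell+1}\ge\rho'\alpha_\ell>0$ for $\ell\ge\ell_0$. In the rest of this paragraph, constants may depend on $\rho'$. Let $\tilde\alpha_\ell=1$ for $\ell<\ell_0$ and $\tilde\alpha_\ell=\alpha_\ell$ otherwise. This sequence satisfies \eqref{eq:delay} with $c_1=\log(1/\rho')$ and some $c_0$. The bound on $\E\log\det\Gamma(Y_1^n)$ thus holds with the corresponding matrix $\tilde P\succeq P$ in place of $P$. Since $\tilde\alpha_\ell=O(\alpha_{\ell+\ell_0})$, we have $(R_F\circ\tilde P)_{(0,n-\ell_0]}\preceq O(1)(R_F\circ P)_{(\ell_0,n]}$. Together with $R_F\circ P\succeq I$, this gives
\[
\log\det(R_F\circ\tilde P)\le\log\det(R_F\circ P)+O(n)+\ell_0\log(1+\|x\|^2).
\]
So \eqref{eq:master} continues to hold. Choosing $N=\lceil\sqrt{M/(\mu c_1)}\rceil$ gives $C(\SNR)\le2\sqrt{c_1M/\mu}+O(\log M)$. Part~i) follows by letting $M\to\infty$ and then $\rho'\uparrow\rho$.

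\subsection{The Lower Bound}
After a reflection if necessary, there are $\nu_0$ and $b\le1/2$ such that $F$ vanishes on $(\nu_0-b,\nu_0)$ and is bounded away from zero on $(\nu_0,\nu_0+b)$. We apply Lemma~\ref{lem:lower} with
\[
\Lambda=M/2,\qquad L=\lceil M^{1/(1+\theta)}\rceil,\qquad\varepsilon=b/(40L).
\]
Then $1/\zeta=O(M)$. The last three quantities in \eqref{eq:conditions} are $O(Me^{-\Lambda\varepsilon})$, $O(e^{-aL^\theta/2})$, and $O(Me^{-M/2})$. Both $\Lambda\varepsilon$ and $L^\theta$ are of order $M^{\theta/(1+\theta)}$, so $\log(1/\eta)$ can be taken of this order. This completes the proof of Theorem~\ref{thm:two}.

\section{Further Channels of Unbounded Capacity}\label{sec:more}
Two more applications of Lemma~\ref{lem:lower} mark the limits of Theorem~\ref{thm:one}. In each, $w(t)\log t$ is bounded but capacity is not. We let the SNR be so large that the last condition in \eqref{eq:conditions} holds.

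\emph{Narrow peaks.} Let the profile be polynomial. For $j\ge3$, put $t_j=2^{2^j}$, $b_j=2^{-j}$, and $\varepsilon_j=e^{-t_j/2}$, and choose disjoint arcs of lengths $2b_j$. Up to normalization, let $F=e^{-t_j}$ on the $j$-th arc, except on its central part of length $2\varepsilon_j$, and let $F=1$ elsewhere. Then $w(t)=O(1/\log t)$. For large $j$, Lemma~\ref{lem:lower} applies to the $j$-th arc with $\Lambda=0$, $L=\lceil e^{t_j/4}\rceil$, and $\log(1/\eta)\asymp t_j$. Since $b_jt_j\to\infty$, capacity is unbounded. Thus (A) cannot simply be omitted.

\emph{Geometric profiles.} Let $\alpha_\ell\propto\rho^\ell$, and let $F\propto\exp(-\nu^{-p}-(1-\nu)^{-p})$ on $(0,1)$. For small $b$, take
\[
\nu_0=b,\qquad\Lambda=(\log F)'(b),\qquad L=\lceil b^{-p/3}\rceil,\qquad\varepsilon=b/(40L).
\]
Then $\log\phi$ is maximal at $0$, and its second derivative is at most $-p(p+1)(2b)^{-p-2}$. It therefore drops at $\pm\varepsilon$ by at least some $r\asymp b^{-p/3}$. By log-concavity, the mass of $\phi$ outside $[-\varepsilon,\varepsilon]$ is at most $1/(e^r-1)$. So Lemma~\ref{lem:lower} gives rates of order $b^{1-p/3}$, and capacity is unbounded for $p>3$.

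\emph{Note:} In the last example, capacity is bounded for $p<1$ by \cite{KL07}. For $1\le p\le3$ we have not determined whether it is bounded; Theorem~\ref{thm:two} shows only that it is $O(\sqrt{\log\SNR})$.

\end{document}
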